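\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\A{\mathbf A}\def\B{\mathbf B}\def\D{\mathbf D}\def\G{\mathbf G}
\def\H{\mathbf H}\def\I{\mathbf I}\def\M{\mathbf M}\def\P{\mathbf P}
\def\Q{\mathbf Q}\def\S{\mathbf S}\def\T{\mathbf T}\def\U{\mathbf U}
\def\V{\mathbf V}\def\W{\mathbf W}\def\X{\mathbf X}\def\Y{\mathbf Y}
\def\Z{\mathbf Z}\def\Sig{\boldsymbol\Sigma}\def\Del{\boldsymbol\Delta}
\def\a{\mathbf a}\def\b{\mathbf b}\def\e{\mathbf e}\def\f{\mathbf f}
\def\g{\mathbf g}\def\r{\mathbf r}\def\u{\mathbf u}\def\v{\mathbf v}
\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}\def\mub{\boldsymbol\mu}
\def\E{\mathbb E}\def\R{\mathbb R}\def\es{\mathcal E}\def\ind{\mathbf 1}
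\def\Nc{\mathcal N}\def\Vc{\mathcal V}
\def\nnz{\mathrm{nnz}}\def\polylog{\mathrm{polylog}}
\def\tr{\mathrm{tr}}\def\diag{\mathrm{diag}}

\title{Exactly Unbiased Least Squares in One Pass and Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging independent sketched least squares estimates lets many small machines reach an accuracy that none of their sketches has, provided that the estimates have small bias. For an $n\times d$ problem, Garg, Tan and Derezi\'nski obtained bias $\epsilon$ in one pass, $O(d^2)$ words of space and roughly $\nnz(\A)+d^2/\epsilon$ time, given a preconditioner. We show that the bias can be removed entirely, and the factor $1/\epsilon$ with it. We construct exactly unbiased estimators that use one pass and $O(d^2)$ words, and run in $O(\nnz(\A))+\tilde O(d^2)$ expected time with a preconditioner, or in $O(\nnz(\A)+d^\omega)$ expected time without one. The latter gives a distributed least squares algorithm with a single parallel pass. The main tools are a polarization identity that draws unbiased estimates of all terms of a truncated Neumann series from one sketch with $O(d)$ rows, and an implementation of online row sampling in matrix multiplication time.
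\end{abstract}

\section{Introduction}\label{s:intro}

Sketching replaces a tall matrix $\A\in\R^{n\times d}$ and a vector $\b\in\R^n$ by $\S\A$ and $\S\b$, where $\S\in\R^{m\times n}$ is random and $m\ll n$ \cite{woodruff}. Its standard application is to approximate the minimizer $\x^*$ of $L(\x)=\|\A\x-\b\|^2$ by solving the sketched problem. A loss of $(1+\epsilon)L(\x^*)$ then requires $m$ of order $d/\epsilon$ \cite{cw09}, which is an obstacle when memory is limited.

Distributed averaging gets around this obstacle. Each of $O(1/\epsilon)$ machines reads the data as a stream, keeps $O(d^2)$ numbers, and reports a constant-factor estimate of $\x^*$. Averaging the estimates reduces their variance but not their bias, so the question is how much time a machine must spend to make the bias small.

Garg, Tan and Derezi\'nski \cite{gtd} addressed this question using leverage score sparsified (LESS) embeddings. Given a preconditioner of quality $\alpha$, their main theorem produces, in one pass and $O(d^2)$ words, an estimator with $L(\E[\tilde\x])\le(1+\epsilon)L(\x^*)$ and $\E[L(\tilde\x)]\le 2L(\x^*)$, in time
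\[
O\big(\gamma^{-1}\nnz(\A)+\epsilon^{-1}\alpha d^{2+\gamma}\polylog(d)\big)
\]
for any constant $\gamma>0$. Later work cancels the leading terms of the bias of sketched estimators \cite{ngdl,liu}, which still leaves a cost polynomial in $1/\epsilon$.

In this work we show that there is no such trade-off: zero bias costs no more than constant bias, up to logarithmic factors on $d^2$. Our first result removes both $\epsilon^{-1}$ and $d^\gamma$ from the bound above. The computational model is described in Section~\ref{s:prelim}.

\begin{theorem}\label{t:main}
Fix a constant $c\ge1$. Suppose that $(\A,\b)$ arrives as a stream of rows and that we know $\alpha$ and $\P\in\R^{d\times d}$ with $\alpha^{-1}\I\preceq\P^\top\A^\top\A\P\preceq\I$. Using one pass and $O(d^2)$ words of space, one can compute a random vector $\tilde\x$ with
\begin{align*}
\textnormal{(Bias)}\qquad&\E[\tilde\x]=\x^*,\\
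\textnormal{(Variance)}\qquad&\E\big[\|\A\tilde\x-\b\|^2\big]\le2\,\|\A\x^*-\b\|^2+n^{-c}\|\b\|^2.
\end{align*}
The running time is $O(\nnz(\A)+\alpha d^2\polylog(d))$, both in expectation and with probability $1-n^{-c}$.
\end{theorem}

\begin{remark}
The expectations above are unconditional. The term $n^{-c}\|\b\|^2$ is at the level of word precision, and dropping it would mean solving well-conditioned square systems exactly in $\tilde O(d^2)$ operations. The bounds in \cite{gtd} are proved conditionally on a high-probability event and leave the error of the iterative solver implicit. Under those conventions we have no additive term either (Remark~\ref{r:cond}). Also, \cite{gtd} write the assumption on $\P$ as $\kappa(\A\P)\le\alpha$. We take $\alpha$ to bound the condition number of the Gram matrix, since that is what governs the leverage score estimates in both papers. For $\alpha=O(1)$ the two readings agree.
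\end{remark}

\begin{table}[t]
\centering\small
\begin{tabular}{r||c|c|c|c}
Reference & Method & Runtime & Bias & Passes\\ \hline\hline
Folklore & Gaussian sketch & $O(nd^{\omega-1})$ & $0$ & 1\\
\cite{wgm} & Leverage score sampling & $\nnz(\A)+\tilde O(d^\omega/\epsilon^{1/2})$ & $\epsilon$ & 1\\
\cite{ngdl} & Debiased sampling & $\nnz(\A)+\tilde O(d^\omega/\epsilon^{1/3})$ & $\epsilon$ & 1\\
\cite{alv} & Determinantal sampling & $\nnz(\A)+\tilde O(d^\omega)$ & $\epsilon$ & polylog\\
\cite{gtd} & LESS & $\nnz(\A)+\tilde O(d^{2+\gamma}/\epsilon)$ & $\epsilon$ & 1\\ \hline
\textbf{Theorem \ref{t:main}} & Polarized LESS & $\nnz(\A)+\tilde O(d^2)$ & $0$ & 1\\
\textbf{Theorem \ref{t:free}} & Online sampling, no $\P$ & $\nnz(\A)+d^\omega$ & $0$ & 1
\end{tabular}
\caption{Low-bias least squares estimators in $O(d^2)$ words, with constant factors omitted. A preconditioner with $\alpha=O(1)$ is available, except in the last row. The entry for \cite{ngdl} is what their bias bound gives if the leverage scores are known and the Gram matrix of the sample is accumulated in blocks.}\label{tab}
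\end{table}

In \cite{gtd}, the preconditioner is computed in an extra pass at a cost of $O(\nnz(\A)+d^\omega)$. Our second result shows that the same amount of time suffices without the extra pass. Here the variance bound is purely relative.

\begin{theorem}\label{t:free}
Fix a constant $\gamma>0$ and let $\delta\in(0,1)$. Using one pass over $(\A,\b)$, $O(d^2)$ words of space and no preconditioner, one can compute a random vector $\tilde\x$ with
\[
\E[\tilde\x]=\x^*\qquad\text{and}\qquad\E\big[\|\A\tilde\x-\b\|^2\big]\le2\,\|\A\x^*-\b\|^2.
\]
The running time is $O(\nnz(\A)+d^\omega+\delta^{-\gamma})$, both in expectation and with probability $1-\delta$. In particular, it is $O(\nnz(\A)+d^\omega)$ when $\delta\ge n^{-O(1)}$.
\end{theorem}

Averaging gives the following distributed algorithm. The corresponding result of \cite{gtd} takes two parallel passes and has an $\epsilon^{-1}d^{2+\gamma}$ term in its running time.

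\begin{theorem}\label{t:dist}
Fix a constant $\gamma>0$ and let $\epsilon\in(0,1)$. With $O(1/\epsilon)$ machines making one parallel pass, each using $O(d^2)$ words of space and sending $d$ words, one can compute $\hat\x$ such that the following holds with probability $0.9$: $L(\hat\x)\le(1+\epsilon)L(\x^*)$, and every machine stops within time $O(\nnz(\A)+d^\omega+\epsilon^{-\gamma})$. The last term can be omitted when $\epsilon\ge n^{-O(1)}$.
\end{theorem}

\paragraph{Our Techniques.}
Let $\H=\A^\top\A$, and let $\M$ be a constant-factor approximation of $\H^{-1}$. Then $\H^{-1}=\sum_{k\ge0}(\I-\M\H)^k\M$, and the $k$th term has an unbiased estimate built from $k$ independent sketches. Reaching bias $\epsilon$ in this way takes $\log(1/\epsilon)$ sketches, which exceeds the space budget. Cutting one sketch into $k$ pieces and multiplying them in order does not work either, because each piece is too small to approximate $\H$. Instead, we give each piece a random sign, add the pieces back together, raise the sum to the power $k$, and multiply by the product of the signs. In expectation, only the products that use every piece once survive. The signed sum concentrates as well as the whole sketch does, so the variance stays small.

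Truncating the series leaves a polynomially small bias. With polynomially small probability, a machine also computes $\H$ exactly, which is slow but fits in $O(d^2)$ words, and adds a reweighted correction that cancels this bias. To avoid the factor $d^\gamma$, we do not estimate all leverage scores, and only locate the rows with large scores by hashing.

Without a preconditioner we sample rows online, testing each row against a constant number of Gaussian vectors whose covariance is the current inverse Gram matrix. We show how to refresh these vectors after each sampled row in amortized time about $d^{\omega-1}$, where a direct rank-one update costs $d^2$.

\section{Related Work}\label{s:related}

\paragraph{Randomized numerical linear algebra.}
LESS embeddings were introduced in \cite{dldm}, and \cite{cddr} showed that they need only $O(d)$ rows. Our moment bound for them (Lemma~\ref{l:less}) adapts the method of Heidary \cite{heidary}, who treats oblivious embeddings. We include a short proof because we need non-uniform sparsity. Separating rows of large and small leverage goes back to \cite{cw13}, and finding heavy items by signed hashing to \cite{ccf}. Estimating leverage scores with $O(1)$ Gaussian vectors appears in \cite{cckw}. Online row sampling and its martingale analysis are due to Cohen, Musco and Pachocki \cite{cmp}, and the determinant bound for integer inputs to Woodruff and Yasuda \cite{wy}. Jiang, Peng and Weinstein \cite{jpw} implement online sampling with rank-one updates, which leads to a $d^3$ term.

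\paragraph{Unbiased estimators for least squares.}
Gaussian sketches and volume sampling \cite{dw} give unbiased estimators, at the cost of dense multiplication or many passes \cite{alv}. The bias of standard sketches was bounded in \cite{wgm}. Niu, Garg, Derezi\'nski and Liao \cite{ngdl} reweight a sample of $m$ rows to lower the bias from $\tilde O(d^2/m^2)$ to $\tilde O(d^3/m^3)$. Liu and Sch\"afer \cite{liu} cancel any fixed number of bias terms in sketched ridge regression, with constants that depend on that number and on the data. A multilevel version of sketch-and-solve is studied in \cite{hgn}.

\paragraph{Series expansions and randomized corrections.}
Estimating a Neumann series with fresh samples is the idea behind \cite{abh}, and is closely related to iterative sketching \cite{pw}; see \cite{mld} for its effect on bias. Removing a truncation error by a rare, reweighted correction is a standard Monte Carlo device \cite{rg}. Unbiased estimates of spectral moments from products over distinct samples appear in \cite{kv}. Our sign trick is the classical polarization identity, in the form that underlies Glynn's formula for the permanent \cite{glynn}. We are not aware of an earlier use of it to debias a sketch.

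\section{Preliminaries}\label{s:prelim}

\paragraph{Notations.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|X\|_{L_q}=(\E\|X\|^q)^{1/q}$. Let $\H=\A^\top\A$, $\U=\A\H^{-1/2}$ and $\r=\b-\A\x^*$. The rows of $\A$ and $\U$ are $\a_i^\top$ and $\u_i^\top$, and $l_i=\|\u_i\|^2$ is the $i$th leverage score. Since $\U^\top\r=0$,
\[
L(\x)=\|\r\|^2+\|\H^{1/2}(\x-\x^*)\|^2 .
\]
We fix constants $\omega>\omega_0$, both strictly larger than the exponent of matrix multiplication. For example, $\omega=2.372$ is allowed \cite{alman}.

\paragraph{Computational model.}
We use the model of \cite{gtd}. Each machine has its own stream of the pairs $(\a_i,b_i)$, in arbitrary order and with $\a_i$ in sparse format, and finally sends a message to a server. Costs are per machine. We count words and arithmetic operations. Arithmetic, including square roots and comparisons, is exact, and a draw from a standard scalar distribution takes unit time. The $O(d^2\log(nd))$ bits of \cite{gtd} correspond to $O(d^2)$ words. We make no claim about rounding errors.

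We assume that $\A$ has full column rank and no zero rows, so $d\le n\le\nnz(\A)$. As in \cite{gtd}, the input has $O(\log(nd))$-bit entries, which we take to mean that the entries of $\A$ are integers bounded by $n^{O(1)}$. This bound and $n$ are known in advance.

\paragraph{Definitions and useful lemmas.}
Throughout, $\eta=1/100$. The following is a reparametrization of the embedding used in \cite{gtd}.

\begin{definition}[LESS embedding]
Let $w_1,\dots,w_n\in(0,1]$ and $1\le s<m$. An $(s,w)$-LESS embedding is an $m\times n$ matrix $\S$ with independent entries, where $S_{ji}$ takes each of the values $\pm(sw_i)^{-1/2}$ with probability $sw_i/(2m)$ and is zero otherwise. The weights are \emph{valid} if $w_i\ge l_i$ for all $i$.
\end{definition}

Such a matrix has i.i.d.\ rows and satisfies $\E[\S^\top\S]=\I$.

\begin{lemma}[Moments of LESS]\label{l:less}
There is an absolute constant $C_0>1$ with the following property. Let $q\ge\log_2d$ be a positive even integer, $s\ge C_0q^2$ and $m\ge C_0(d+s)$. If the weights are valid, then
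\begin{equation}\label{e:less}
\|\U^\top\S^\top\S\U-\I\|_{L_q}\le\eta/2,\qquad
\|\U^\top(\S^\top\S-\I)\v\|_{L_2}\le\eta\|\v\|\quad\text{for all }\v\in\R^n.
\end{equation}
\end{lemma}

The next lemma supplies valid weights when a preconditioner is available.

\begin{lemma}[Flagging heavy rows]\label{l:heavy}
Let $C$ be a constant, $n\le d^3$, $\alpha\le\sqrt d$, $s=\polylog(d)$, and let $d$ be large enough. Given $\P$ as in Theorem~\ref{t:main}, a one-pass algorithm with $O(d^2)$ words and $O(\nnz(\A)+d^2\log d)$ time can flag some of the rows, each while it is still in memory, so that with probability $1-d^{-C}$:
\begin{itemize}
\item[(i)] every row with $\alpha\|\P^\top\a_i\|^2>1/s$ is flagged;
\item[(ii)] the flagged rows have $O(\alpha sd^2\log^2d)$ non-zeros in total.
\end{itemize}
\end{lemma}

The last lemma takes the place of both when there is no preconditioner.

\begin{lemma}[Fast online sampling]\label{l:online}
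Fix constants $\beta\in(0,1)$ and $k\ge1$. Let $N\ge n$ be large enough and put $\rho=N^{-\beta}$. A one-pass algorithm with $O(d^2)$ words computes $\A^\top\D\A$ and $\A^\top\D\b$ for a random diagonal matrix $0\preceq\D\preceq N\I$ such that:
\begin{itemize}
\item[(a)] $\E[\D]=\I$, and $\E\|\U^\top(\D-\I)\v\|^2\le\rho^2\|\v\|^2$ for all $\v\in\R^n$;
\item[(b)] $\U^\top\D\U$ is invertible almost surely, and $\E\|(\U^\top\D\U)^{-1}\|^j\le N^{j+3}$ for $1\le j\le k$;
\item[(c)] $\|\U^\top\D\U-\I\|\le\rho$ with probability $1-N^{-k}$;
\item[(d)] the time is $O(\nnz(\A)+d^{\omega_0}N^{6\beta})$, in expectation and with probability $1-N^{-k}$.
\end{itemize}
\end{lemma}

These lemmas are proved in Appendices \ref{a:less}, \ref{a:heavy} and \ref{a:online}.

\section{Least squares bias analysis}\label{s:analysis}

We first define the estimator behind Theorem~\ref{t:main}. Let $\B_1,\dots,\B_m$ be $d\times d$ matrices and $1\le k\le m$. Partition $\{1,\dots,m\}$ into $k$ groups of sizes $m_1,\dots,m_k\ge\lfloor m/k\rfloor$, and let $g(j)$ be the group of $j$. Draw independent uniform signs $\sigma_1,\dots,\sigma_k$, and set
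\begin{equation}\label{e:polar}
\X_k=\frac1m\sum_{j=1}^m\sigma_{g(j)}\B_j,\qquad
\T_k=\frac{m^k}{k!\,m_1\cdots m_k}\,\sigma_1\cdots\sigma_k\,\X_k^k,\qquad \T_0=\I.
\end{equation}
Now take two sketching matrices $\S_1,\S_2\in\R^{m\times n}$, a symmetric matrix $\M$, a vector $\x_0$ and an integer $K\le m$. Let $\z_j^\top$ be the $j$th row of $\sqrt m\,\S_2\A$, and use \eqref{e:polar} with $\B_j=\I-\M\z_j\z_j^\top$. The \emph{polarized estimator} is
\begin{equation}\label{e:est}
\y=\x_0+\T\M\A^\top\S_1^\top\S_1(\b-\A\x_0),\qquad\text{where}\quad\T=\sum_{k=0}^{K-1}\T_k.
\end{equation}
Given the sketches, computing $\y$ takes $O(K^2)$ products of $\M$ with a vector and $O(K^2md)$ further operations. Our main technical result is the following.

\begin{theorem}[Bias of the polarized estimator]\label{t:polar}
Let $\S_1,\S_2$ be independent, each with i.i.d.\ rows, $\E[\S_l^\top\S_l]=\I$, and satisfying \eqref{e:less} with $q=4K$. Let $\M$ and $\x_0$ be fixed, with $\|\I-\H^{1/2}\M\H^{1/2}\|\le3\eta$, and put $\e_0=\H^{1/2}(\x_0-\x^*)$. Then
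\begin{align*}
\E[\y]-\x^*&=(\I-\M\H)^K(\x_0-\x^*),\\
\|\H^{1/2}(\y-\x^*)\|_{L_2}&\le6\|\e_0\|+4\eta\|\r\|,
\end{align*}
and $\|\H^{1/2}\T\H^{-1/2}\|_{L_4}\le2$. In particular, $L(\E[\y])-L(\x^*)\le(3\eta)^{2K}\|\e_0\|^2$.
\end{theorem}

\begin{remark}
For LESS embeddings with $m=O(d)$ and $\log^2d\lesssim s\le d$, Lemma~\ref{l:less} allows $K$ of order $\sqrt s$, so the bias decays like $e^{-\Omega(\sqrt s)}$. For the plain sketch-and-solve estimator of the same size, the bound of \cite{gtd} is $\tilde O(1/s+1/d)$.
\end{remark}

The proof rests on the following lemma.

\begin{lemma}[Polarization]\label{l:polar}
If $\B_1,\dots,\B_m$ are i.i.d.\ with mean $\B$ and independent of the signs, then $\E[\T_k]=\B^k$ and
\[
\|\T_k\|_{L_4}\le(2e)^k\Big(\|\B\|+2\Big\|\frac1m\sum_j\B_j-\B\Big\|_{L_{4k}}\Big)^k.
\]
\end{lemma}

\begin{proof}
Expand $\X_k^k$ as a sum over tuples $(j_1,\dots,j_k)$. The expectation of $\sigma_1\cdots\sigma_k\,\sigma_{g(j_1)}\cdots\sigma_{g(j_k)}$ is $1$ if each group occurs an odd number of times among $g(j_1),\dots,g(j_k)$, and $0$ otherwise. As there are $k$ groups and $k$ indices, in the first case each group occurs exactly once. There are $k!\,m_1\cdots m_k$ such tuples. Their indices are distinct, so $\E[\B_{j_1}\cdots\B_{j_k}]=\B^k$. This proves $\E[\T_k]=\B^k$.

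Since $m_g\ge m/(2k)$, the coefficient in \eqref{e:polar} is at most $(2k)^k/k!\le(2e)^k$. Hence $\|\T_k\|_{L_4}\le(2e)^k\|\X_k\|_{L_{4k}}^k$. For fixed signs, $\X_k$ is a multiple of $\B$ by a factor in $[-1,1]$, plus the difference of two partial sums of $\frac1m\sum_j(\B_j-\B)$. Each partial sum is a conditional expectation of the full sum, so by Jensen's inequality its $L_{4k}$ norm is at most that of the full sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polar}]
We have $\E[\B_j]=\I-\M\H$ and $\E[\A^\top\S_1^\top\S_1(\b-\A\x_0)]=\H(\x^*-\x_0)$. By independence and Lemma~\ref{l:polar},
\[
\E[\y]=\x_0+\sum_{k<K}(\I-\M\H)^k\M\H(\x^*-\x_0)=\x^*+(\I-\M\H)^K(\x_0-\x^*).
\]
Let $\tilde\M=\H^{1/2}\M\H^{1/2}$ and $\tilde\T=\H^{1/2}\T\H^{-1/2}$, and note that $\|\tilde\M\|\le2$. The matrices $\H^{1/2}\B_j\H^{-1/2}$ have mean $\I-\tilde\M$, and their average differs from this mean by $\tilde\M(\I-\U^\top\S_2^\top\S_2\U)$. Applying Lemma~\ref{l:polar} to them gives $\|\tilde\T\|_{L_4}\le\sum_k(2e\cdot5\eta)^k\le2$. Finally,
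\begin{equation}\label{e:white}
\H^{1/2}(\y-\x^*)=\e_0+\tilde\T\tilde\M\,\U^\top\S_1^\top\S_1(\r-\U\e_0).
\end{equation}
The vector $\U^\top\S_1^\top\S_1(\r-\U\e_0)$ is independent of $\tilde\T$. By \eqref{e:less}, its $L_2$ norm is at most $\|\e_0\|+\eta(\|\r\|+\|\e_0\|)$. The variance bound follows.
\end{proof}

\paragraph{Completing the proof of Theorem \ref{t:main}.}
If $d$ is bounded, or $n>d^3$, or $\alpha>\sqrt d$, then $d^{2.5}=O(\nnz(\A)+\alpha d^2)$. The claim then follows from Theorem~\ref{t:free} with $\omega=2.5$, which is proved independently below. So assume that $d$ is large, $n\le d^3$ and $\alpha\le\sqrt d$. Set
\[
C=24c+200,\qquad K=\lceil C\log_2d\rceil,\qquad\nu=d^{-C},\qquad p=d^{-3c-1}.
\]
Take the smallest integers $s$ and $m$ allowed by Lemma~\ref{l:less} for $q=4K$. Then $s=O(\log^2d)$ and $m=O(d)$.

\smallskip\noindent\emph{The pass.}
Run the algorithm of Lemma~\ref{l:heavy}. Put $w_i=1$ for flagged rows and $w_i=1/s$ for the others. Since $l_i\le\min\{1,\alpha\|\P^\top\a_i\|^2\}$, the weights are valid whenever property (i) holds. Given $w$, draw independent $(s,w)$-LESS embeddings $\S_0,\S_1,\S_2$ column by column, and accumulate $\S_l\A$, $\S_l\b$ and $\|\b\|^2$. A column is generated in time proportional to one plus its number of non-zeros, by drawing the geometric gaps between them. The expected number of non-zeros is $s$ for a flagged row and $1$ otherwise. By property (ii) and Bernstein's inequality, the pass takes $O(\nnz(\A)+\alpha d^2\polylog(d))$ time with probability $1-2d^{-C}$. It always takes $O(d\cdot\nnz(\A)+d^2\log d)$ time, so the first bound also holds in expectation.

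From now on we replace $\A$ by $\A\P$ in all formulas, and multiply the output by $\P$ at the end. Thus $\alpha^{-1}\I\preceq\H\preceq\I$. The product is never formed, as we only need to apply $\P$ and $\P^\top$ to vectors.

\smallskip\noindent\emph{The uncorrected estimator.}
Let $\hat\H=\A^\top\S_0^\top\S_0\A$ and $J=\lceil4\alpha\ln(1/\nu)\rceil$, and define
\[
\M=\tfrac12\sum_{j<J}(\I-\hat\H/2)^j,\qquad\x_0=\M\A^\top\S_0^\top\S_0\b.
\]
Compute $\y$ from \eqref{e:est}. A product with $\M$ costs $O(Jd^2)$, so this takes $O(\alpha d^2\log^3d)$ time.

Let $\es$ be the event that property (i) holds and $(1-\eta)\H\preceq\hat\H\preceq(1+\eta)\H$. It depends only on $(w,\S_0)$. By Lemmas \ref{l:less} and \ref{l:heavy} and Markov's inequality, $\Pr(\neg\es)\le d^{-C}+2^{-q}\le2d^{-C}$.

On $\es$, the eigenvalues of $\hat\H/2$ lie in $[1/(4\alpha),1]$. So $\M=(\I-\mathbf F)\hat\H^{-1}$, where $\mathbf F=(\I-\hat\H/2)^J$ commutes with $\hat\H$ and $0\preceq\mathbf F\preceq\nu\I$. Hence $\|\I-\H^{1/2}\M\H^{1/2}\|\le3\eta$, and Theorem~\ref{t:polar} applies conditionally on $(w,\S_0)$. Moreover, $\x_0-\x^*=\M\A^\top\S_0^\top\S_0\r-\mathbf F\x^*$ and $\|\H^{1/2}\x^*\|\le\|\b\|$, so on $\es$,
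\begin{equation}\label{e:e0}
\|\e_0\|\le2\|\U^\top\S_0^\top\S_0\r\|+2\nu\|\b\|.
\end{equation}
By \eqref{e:less}, $\|\ind_\es\e_0\|_{L_2}\le2\eta\|\r\|+2\nu\|\b\|$, and therefore
\begin{equation}\label{e:vary}
\|\ind_\es\H^{1/2}(\y-\x^*)\|_{L_2}\le16\eta\|\r\|+12\nu\|\b\|.
\end{equation}
We also need two crude bounds. All entries of $\S_l$ lie in $[-1,1]$, so $\|\S_l\|^2\le mn\le d^5$. Then \eqref{e:e0}, \eqref{e:white} and $\|\tilde\T\|_{L_4}\le2$ give
\begin{equation}\label{e:crude}
\ind_\es\|\e_0\|\le3d^5\|\b\|,\qquad\|\ind_\es\y\|_{L_4}\le d^{11}\|\b\|.
\end{equation}

\smallskip\noindent\emph{The correction.}
Let $\bar\y=\y$ if $\|\y\|\le d^{C/8}\|\b\|$, and $\bar\y=0$ otherwise. Put
\[
\mub=\x^*+(\I-\M\H)^K(\x_0-\x^*),\qquad
\Del=\ind_\es(\x^*-\mub+\y-\bar\y)+\ind_{\neg\es}(\x^*-\bar\y).
\]
Before the pass, draw an independent $\zeta\sim\mathrm{Bernoulli}(p)$. The output is
\[
\tilde\x=\bar\y+\frac\zeta p\,\Del=\x^*+\ind_\es(\y-\mub)+\Big(\frac\zeta p-1\Big)\Del.
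\]
The vector $\Del$ is needed only when $\zeta=1$. In that case the machine also accumulates the exact normal equations and checks property (i) row by row, which determines $\x^*$, $\mub$ and $\ind_\es$. This takes $O(d^2)$ words and $O(d\cdot\nnz(\A)+d^3)$ extra time. Since $p\le n^{-c}/d$, both time bounds of the theorem hold.

On $\es$ we have $\mub=\E[\y\mid w,\S_0]$, so $\E[\tilde\x]=\x^*$. For the variance, \eqref{e:crude} and $\H\preceq\I$ give
\begin{align*}
\ind_\es\|\H^{1/2}(\x^*-\mub)\|&\le(3\eta)^K\cdot3d^5\|\b\|\le3d^{5-C}\|\b\|,\\
\E\big[\ind_\es\|\H^{1/2}(\y-\bar\y)\|^2\big]&\le d^{44-C/4}\|\b\|^2,\\
\E\big[\ind_{\neg\es}\|\H^{1/2}(\x^*-\bar\y)\|^2\big]&\le2d^{-C}(1+d^{C/8})^2\|\b\|^2.
\end{align*}
So $\E\|\H^{1/2}\Del\|^2=O(d^{44-C/4})\|\b\|^2$. The factor $\zeta/p-1$ is independent of everything else, with mean zero and variance at most $1/p$. Subtracting the conditional mean $\mub$ in place of $\x^*$ does not increase the left side of \eqref{e:vary}. Therefore
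\[
\E\|\H^{1/2}(\tilde\x-\x^*)\|^2\le(16\eta\|\r\|+12\nu\|\b\|)^2+O(d^{-3c-5})\|\b\|^2\le\|\r\|^2+n^{-c}\|\b\|^2.\tag*{$\square$}
\]

\begin{remark}\label{r:cond}
In the main case above, conditionally on $\es$, the uncorrected estimator $\y$ has squared bias at most $d^{-C}(\|\r\|^2+\nu^2\|\b\|^2)$ and mean squared error at most $\|\r\|^2+O(\nu^2)\|\b\|^2$, both in the norm $\|\H^{1/2}\cdot\|$. Here $\nu$ is just the accuracy of the iterative solver. It can be made arbitrarily small at the cost of a factor $\log(1/\nu)$ on the $d^2$ term.
\end{remark}

\paragraph{Completing the proof of Theorem \ref{t:free}.}
With $d^\omega$ time available, one sample already approximates $\H$ to polynomially small error, so a constant number of terms of the series is enough. Choose $\beta>0$ with $6\beta\omega/(\omega-\omega_0)\le\min\{1,\gamma\}$. Let $N=\max\{n,1/\delta,N_0\}$ for a large constant $N_0$, and set
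\[
K=\lceil2/\beta\rceil,\qquad k=4K+15,\qquad p=1/(2N).
\]
Run $K+1=O(1)$ independent copies of the algorithm of Lemma~\ref{l:online} in the same pass, with weights $\D_0,\dots,\D_K$. Let $\M=(\A^\top\D_0\A)^{-1}$ and
\[
\x_0=\M\A^\top\D_0\b,\qquad\x_j=\x_{j-1}+\M\A^\top\D_j(\b-\A\x_{j-1})\quad(1\le j\le K).
\]
With an independent $\zeta\sim\mathrm{Bernoulli}(p)$, output
\[
\tilde\x=\x_K-\frac\zeta p\,(\I-\M\H)^K(\x_0-\x^*).
\]
As before, the exact normal equations are accumulated only if $\zeta=1$, at a cost of $O(d\cdot\nnz(\A)+d^\omega)$. By Young's inequality, $d^{\omega_0}N^{6\beta}\le d^\omega+N^{\min\{1,\gamma\}}=O(d^\omega+n+\delta^{-\gamma})$. Since $p\le1/d$ and $p+(K+1)N^{-k}\le\delta$, both time bounds follow.

Let $\e_j=\H^{1/2}(\x_j-\x^*)$ and $\tilde\M=(\U^\top\D_0\U)^{-1}$. Then $\e_0=\tilde\M\U^\top\D_0\r$ and
\begin{equation}\label{e:rec}
\e_j=(\I-\tilde\M)\e_{j-1}+\tilde\M\U^\top(\D_j-\I)(\r-\U\e_{j-1}).
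\end{equation}
Write $\E_0$ for expectation given $\D_0$. By (a), $\E_0[\e_K]=\z$, where $\z=(\I-\tilde\M)^K\e_0$, and
\begin{equation}\label{e:rec2}
\E_0\|\e_j\|^2\le\|\I-\tilde\M\|^2\,\E_0\|\e_{j-1}\|^2+\rho^2\|\tilde\M\|^2\big(\|\r\|^2+\E_0\|\e_{j-1}\|^2\big).
\end{equation}
The error $\H^{1/2}(\tilde\x-\x^*)=\e_K-(\zeta/p)\z$ thus has conditional mean zero. Its conditional second moment is at most $2V$, where $V=\E_0\|\e_K\|^2+2N\|\z\|^2$. It remains to show that $\E[V]\le\|\r\|^2/2$.

Let $\es$ be the event in (c) for $\D_0$. On $\es$ we have $\|\I-\tilde\M\|\le2\rho$, $\|\tilde\M\|\le2$ and $\|\e_0\|\le2N\|\r\|$. Since $\rho^{2K}\le N^{-4}$, iterating \eqref{e:rec2} gives $V=O(\rho^2+1/N)\|\r\|^2$ on $\es$.

In general, let $\mu=\max\{1,\|\tilde\M\|\}$. Then $\|\I-\tilde\M\|\le\mu$ and $\|\e_0\|\le\mu N\|\r\|$, so \eqref{e:rec2} gives $V=O(N^3\mu^{2K+2})\|\r\|^2$. By Cauchy--Schwarz, (b) and (c),
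\[
\E[\ind_{\neg\es}V]=O\big(N^3\cdot(N^{4K+7}N^{-k})^{1/2}\big)\|\r\|^2=O(1/N)\|\r\|^2.
\]
Taking $N_0$ large enough finishes the proof.\hfill$\square$

\paragraph{Completing the proof of Theorem \ref{t:dist}.}
Let $\hat\x$ be the average of $q=\lceil20/\epsilon\rceil$ independent estimators from Theorem~\ref{t:free}, with $\delta=1/(20q)$. They are unbiased, so $\E[L(\hat\x)]-L(\x^*)\le L(\x^*)/q$. By Markov's inequality, the error bound fails with probability at most $1/20$. By a union bound, the same is true of the time bound. If $\epsilon\ge n^{-c}$, take $\gamma=1/c$.\hfill$\square$

\section{Conclusions and further applications}\label{s:conclusions}

One pass and $O(d^2)$ words suffice for an exactly unbiased least squares estimator. Up to logarithmic factors on $d^2$, the time is that of reading the input and applying a preconditioner, or of reading the input and multiplying two $d\times d$ matrices if there is no preconditioner. Our time bounds hold in expectation and with high probability. We do not know whether exact unbiasedness is possible within the same bounds in the worst case.

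\paragraph{Theoretical applications: Removing inversion bias.}
The inverse of a sketched covariance matrix is a biased estimate of $\H^{-1}$, and \cite{dldm,gtd} reduce this bias by rescaling a LESS sketch. Our second construction removes it.

\begin{corollary}
Within the resources of Theorem~\ref{t:free}, one can compute a random matrix $\tilde\Q$ with $\E[\tilde\Q]=\H^{-1}$ and $\E\|\H^{1/2}(\tilde\Q-\H^{-1})\g\|^2\le\g^\top\H^{-1}\g$ for every $\g\in\R^d$.
\end{corollary}

\begin{proof}
In the notation of that proof, let $\Q_0=\M$, $\Q_j=\Q_{j-1}+\M(\I-\A^\top\D_j\A\Q_{j-1})$, and
\[
\tilde\Q=\Q_K-\frac\zeta p(\I-\M\H)^K(\Q_0-\H^{-1}).
\]
Put $\f=\H^{-1/2}\g$ and $\e_j=\H^{1/2}(\Q_j-\H^{-1})\g$. Then $\e_0=(\tilde\M-\I)\f$, and \eqref{e:rec} holds with $-\U\f$ in place of $\r$. So \eqref{e:rec2} holds with $\|\f\|$ in place of $\|\r\|$ and an extra factor $2$ on its last term. The rest of the argument is unchanged.
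\end{proof}

\appendix

\section{Detailed preliminaries}

Besides scalar concentration bounds, we use the following known results.

\begin{lemma}[Matrix Freedman inequality, \cite{tropp}]\label{l:freedman}
Let $\Z_0=0,\Z_1,\dots,\Z_n$ be a martingale of symmetric $d\times d$ matrices. Suppose that, almost surely, $\|\Z_i-\Z_{i-1}\|\le R$ and $\sum_i\E_{i-1}[(\Z_i-\Z_{i-1})^2]\preceq\sigma^2\I$. Then for $x>0$,
\[
\Pr\big(\max_i\|\Z_i\|\ge x\big)\le2d\exp\Big(-\frac{x^2/2}{\sigma^2+Rx/3}\Big).
\]
\end{lemma}

\begin{lemma}[Vector Hoeffding inequality, \cite{pinelis}]\label{l:hoeffding}
For fixed vectors $\v_i$ and independent uniform signs $\sigma_i$, we have $\Pr\big(\|\sum_i\sigma_i\v_i\|^2>x\sum_i\|\v_i\|^2\big)\le2e^{-x/2}$.
\end{lemma}

Products, inverses and Cholesky factorizations of $d\times d$ matrices take $O(d^{\omega_0})$ operations and $O(d^2)$ words, by the usual block recursions \cite{bh}.

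\section{Moments of LESS embeddings: Proof of Lemma \ref{l:less}}\label{a:less}

Let $\xi_{ji}=\sqrt m\,S_{ji}$ and $\pi_i=sw_i/m<1$. Then $\E\xi_{ji}^2=1$ and $\E\xi_{ji}^4=1/\pi_i$, and validity gives $l_i/\pi_i\le m/s$.

For a single row $\boldsymbol\xi$ of $\sqrt m\,\S$, expanding the fourth moments gives
\[
\E\big[\|\U^\top\boldsymbol\xi\|^2(\boldsymbol\xi^\top\v)^2\big]=d\|\v\|^2+2\|\U^\top\v\|^2+\sum_i(\pi_i^{-1}-3)\,l_iv_i^2 .
\]
The rows are independent, so $\E\|\U^\top(\S^\top\S-\I)\v\|^2\le(\frac{d+2}m+\frac1s)\|\v\|^2$. This proves the second bound in \eqref{e:less}.

For the first bound we follow the approach of \cite{heidary}, and let $\S\U$ act on functions of $\S$. In the rest of this appendix, norms and inner products of such functions are taken in $L_2$.

\paragraph{A basis.}
Let $\kappa_i=(1/\pi_i-1)^{1/2}$. The functions of one entry $\xi=\xi_{ji}$ have the orthonormal basis $\phi_0=1$, $\phi_1=\xi$, $\phi_2=(\xi^2-1)/\kappa_i$, and
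\[
\xi\phi_0=\phi_1,\qquad\xi\phi_1=\phi_0+\kappa_i\phi_2,\qquad\xi\phi_2=\kappa_i\phi_1.
\]
So multiplication by $\xi_{ji}$ equals $C_{ji}+C_{ji}^*+\kappa_iE_{ji}$. Here $C_{ji}$ maps $\phi_0$ to $\phi_1$ and annihilates $\phi_1,\phi_2$, while $E_{ji}$ swaps $\phi_1$ and $\phi_2$ and annihilates $\phi_0$. Let $N_{ji}$ be the projection onto the span of $\phi_1,\phi_2$. Then $C_{ji}^*C_{ji}=I-N_{ji}$ and $\|C_{ji}^*f\|\le\|N_{ji}f\|$. Operators belonging to different entries commute.

The products $\phi_\tau=\prod_{j,i}\phi_{\tau_{ji}}(\xi_{ji})$, for $\tau\in\{0,1,2\}^{m\times n}$, form an orthonormal basis. Let $\Vc_q$ consist of the combinations, with scalar or vector coefficients, of those $\phi_\tau$ for which $\tau$ has at most $q$ non-zero entries. On $\Vc_q$ we have $\sum_{j,i}\|N_{ji}f\|^2\le q\|f\|^2$.

Fix an $\R^d$-valued $\f\in\Vc_q$ and put $f_i=\u_i^\top\f$, so that $\sum_i\|f_i\|^2=\|\f\|^2$. The $j$th coordinate of $\sqrt m\,\S\U\f$ is $F_j^++F_j^-+F_j^0$, where
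\[
F_j^+=\sum_iC_{ji}f_i,\qquad F_j^-=\sum_iC_{ji}^*f_i,\qquad F_j^0=\sum_i\kappa_iE_{ji}f_i.
\]

\paragraph{The term $F^+$.}
Commuting the operators in the off-diagonal terms,
\[
\sum_j\|F_j^+\|^2=m\|\f\|^2-\sum_{j,i}\|N_{ji}f_i\|^2+\sum_j\sum_{i\ne i'}\langle C_{ji'}^*f_i,C_{ji}^*f_{i'}\rangle .
\]
By $|\langle x,y\rangle|\le(\|x\|^2+\|y\|^2)/2$, the last sum is at most $\sum_j\sum_{i\ne i'}\|N_{ji'}f_i\|^2$ in absolute value. Hence $\big|\sum_j\|F_j^+\|^2-m\|\f\|^2\big|\le q\|\f\|^2$.

\paragraph{The term $F^-$.}
For scalar $g_1,\dots,g_m\in\Vc_q$ we have $\sum_j\langle g_j,F_j^-\rangle=\langle\sum_{j,i}\u_iC_{ji}g_j,\f\rangle$. Define $\Gamma_jg=\sum_i\u_iC_{ji}^*g$. Since $\|\U\|=1$, we have $\|\Gamma_jg\|^2\le\sum_i\|N_{ji}g\|^2$. Now expand the square below. The diagonal terms contribute at most $d\sum_j\|g_j\|^2$. In the off-diagonal terms we commute the operators, and we complete the resulting sum by adding its non-negative diagonal. This gives
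\[
\Big\|\sum_{j,i}\u_iC_{ji}g_j\Big\|^2\le d\sum_j\|g_j\|^2+\sum_{j,j'}\langle\Gamma_{j'}g_j,\Gamma_jg_{j'}\rangle\le(d+q)\sum_j\|g_j\|^2,
\]
where the last step uses $\sum_{j,j'}\|\Gamma_{j'}g_j\|^2\le q\sum_j\|g_j\|^2$. Taking $g_j=F_j^-$ yields $\sum_j\|F_j^-\|^2\le(d+q)\|\f\|^2$.

\paragraph{The term $F^0$.}
Write $\f=\sum_\tau\f_\tau\phi_\tau$. The coefficient of $\phi_\tau$ in $F_j^0$ is $\sum_{i:\tau_{ji}\ne0}\kappa_i\u_i^\top\f_{\tau'}$, where $\tau'$ is $\tau$ with the values $1$ and $2$ exchanged at position $(j,i)$. At most $q$ of these terms are non-zero, and $\kappa_i^2l_i\le m/s$. Each $\tau'$ arises from at most $q$ triples $(\tau,j,i)$. By Cauchy--Schwarz, $\sum_j\|F_j^0\|^2\le q^2(m/s)\|\f\|^2$.

\paragraph{Conclusion.}
The three bounds give
\[
\big|\|\S\U\f\|-\|\f\|\big|\le\theta\|\f\|,\qquad\theta=\frac qm+\sqrt{\frac{d+q}m}+\frac q{\sqrt s}.
\]
For $C_0$ large enough, $\theta\le\eta/12$. Let $\W=\U^\top\S^\top\S\U-\I$. Then $|\langle\f,\W\f\rangle|\le3\theta\|\f\|^2$ on $\Vc_q$. Multiplication by $\W$ is self-adjoint and maps $\Vc_h$ into $\Vc_{h+2}$, so $\|\W\f\|\le3\theta\|\f\|$ for $\f\in\Vc_{q-2}$. Apply this $q/2$ times, starting from each standard basis vector of $\R^d$ viewed as a constant function. We get $\E\,\tr(\W^q)\le d(3\theta)^q$. Hence $\|\W\|_{L_q}\le3d^{1/q}\theta\le6\theta\le\eta/2$.\hfill$\square$

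\section{Flagging heavy rows: Proof of Lemma \ref{l:heavy}}\label{a:heavy}

Let $\v_i=\P^\top\a_i$ and $\theta=1/(\alpha s)$. Then $\sum_i\v_i\v_i^\top\preceq\I$, and we must flag every row with $\|\v_i\|^2>\theta$. Draw $\G\in\R^{d\times g}$ with i.i.d.\ $\Nc(0,1/g)$ entries, where $g=\Theta(\log d)$ has a large enough constant, and compute $\P\G$.

Cut the stream into batches with at most $2d^2$ non-zeros, all but the last having at least $d^2$. For each batch, repeat the following test $T=\lceil3(C+5)\rceil$ times. Give each row an independent uniform sign $\sigma_i$ and a uniform bucket out of $B=\lceil d/g\rceil$. For each bucket, form the signed sum of its rows and multiply it by $\P\G$. This gives $\G^\top\y$, where $\y=\sum\sigma_i\v_i$ is summed over the bucket. Flag all rows of the bucket if $\|\G^\top\y\|^2\ge\theta/8$. A batch takes $O(d^2+Bdg)=O(d^2)$ time and $O(d^2)$ words.

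There are $d^{O(1)}$ buckets in all, and they are independent of $\G$. So with probability $1-d^{-C-1}$, every bucket satisfies:
\begin{itemize}
\item $\frac12\|\y\|^2\le\|\G^\top\y\|^2\le2\|\y\|^2$, by the $\chi^2$ tail bound;
\item $\|\y\|^2\le O(\log d)\sum\|\v_i\|^2$, with the sum over the bucket, by Lemma~\ref{l:hoeffding};
\item its rows have $O(d\log d)$ non-zeros in total, by the Chernoff bound, since the mean is at most $2dg$ and a row has at most $d$.
\end{itemize}
A flagged bucket then has $\|\y\|^2\ge\theta/16$. Since $\sum_i\|\v_i\|^2\le d$, there are $O(\theta^{-1}d\log d)$ flagged buckets. This gives (ii).

For (i), fix a row with $\|\v_i\|^2>\theta$, and let $\hat\v=\v_i/\|\v_i\|$. In one test, the vector $\y$ of its bucket satisfies
\[
\E\langle\y-\sigma_i\v_i,\hat\v\rangle^2\le\frac1B\sum_j\langle\v_j,\hat\v\rangle^2\le\frac1B.
\]
By Chebyshev's inequality, $\|\y\|^2\ge\theta/4$ except with probability $4/(B\theta)=O(\alpha s\log(d)/d)\le d^{-1/3}$. If $\|\y\|^2\ge\theta/4$ in some test, the first property above ensures that the row is flagged. All $T$ tests fail with probability at most $d^{-C-5}$, and a union bound over the $n\le d^3$ rows finishes the proof.\hfill$\square$

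\section{Fast online sampling: Proof of Lemma \ref{l:online}}\label{a:online}

We begin with the data structure. It maintains a Gaussian law $\Nc(0,\Sig)$ on $\R^d$. An \emph{update} $(\a,\varsigma)$ replaces it by the law of $\y\sim\Nc(0,\Sig)$ conditioned on $\a^\top\y-\varsigma g=0$, where $g$ is an independent standard Gaussian. We need two cases.
\begin{itemize}
\item \emph{Soft updates.} Initially $\Sig=\lambda^{-1}\I$, and always $\varsigma>0$. An update adds $\a\a^\top/\varsigma^2$ to $\Sig^{-1}$.
\item \emph{Hard updates.} Initially $\Sig=\I$, always $\varsigma=0$, and the vectors $\a$ are linearly independent. Then $\Sig$ is the projection onto the orthogonal complement of their span.
\end{itemize}

\begin{lemma}[Gaussian probes]\label{l:probe}
Let $t$ be a constant. In both cases there is a data structure with $O(d^2)$ words that outputs $t$ vectors initially and after each update. Given all earlier outputs and updates, these vectors are i.i.d.\ from the current law. Updates may depend on earlier outputs. A sequence of $u$ updates takes $O((1+u\log(2d)/d)\,d^{\omega_0})$ time.
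\end{lemma}

\begin{proof}
We first show that $J$ samples from the old law yield $J-h$ samples from the law after $h<J$ updates, without access to $\Sig$. Let $\Y\in\R^{d\times J}$ have i.i.d.\ $\Nc(0,\Sig)$ columns, independent of the updates. Let the update vectors be the rows of $\B\in\R^{h\times d}$. Form
\[
\Z=\B\Y-\diag(\varsigma_1,\dots,\varsigma_h)\,\G,
\]
where $\G$ is a fresh $h\times J$ standard Gaussian matrix. The columns of $\Z$ are i.i.d.\ with non-singular covariance, so $\Z=[\Z_1\ \Z_2]$ with $\Z_1$ square and almost surely invertible. The columns of $\V=\big[\begin{smallmatrix}-\Z_1^{-1}\Z_2\\ \I\end{smallmatrix}\big]$ span the kernel of $\Z$. A Cholesky factorization of $\V^\top\V$ turns them into an orthonormal basis $\Q\in\R^{J\times(J-h)}$, which is a function of $\Z$.

By Gaussian regression, $\Y=\mathbf F\Z+\Y'$, where $\mathbf F$ is determined by $\Sig$ and the updates, and $\Y'$ is independent of $\Z$ and has i.i.d.\ columns from the updated law. Hence $\Y\Q=\Y'\Q$ has i.i.d.\ columns from the updated law, even given $\Z$. For $J=O(d)$, this step costs $O(dJ^{\omega_0-1})$.

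Call an output followed by an update a \emph{round}. For $h$ a power of two, let $J(h)=th+\frac h2\log_2h$, so that $J(1)=t$ and $J(2h)=2J(h)+h$. We serve $h$ rounds from $J(h)$ samples of the current law by recursion. For one round, output the samples. For $2h$ rounds, serve the first $h$ from the first $J(h)$ samples, and record the updates. The other $J(h)+h$ samples have not been used, so they are independent of everything that happened in those rounds. Convert them as above into $J(h)$ samples from the new law, and serve the last $h$ rounds from these. By induction, all outputs have the required conditional law.

At the top level, take $h=\Theta(d/\log(2d))$, so that $J(h)=O(d)$. Since $J(h/2^j)\le J(h)/2^j$ and $\omega_0>2$, the recursion takes time $O(\sum_j2^jd\,(d/2^j)^{\omega_0-1})=O(d^{\omega_0})$ and space $O(\sum_jd^2/2^j)=O(d^2)$. After each $h$ rounds, recompute $\Sig$ explicitly and draw $J(h)$ new samples, in time $O(d^{\omega_0})$.
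\end{proof}

\paragraph{The algorithm.}
Let $F=n^{O(1)}$ be a known upper bound on $\|\A\|_F^2$, and put $\lambda=F^{-d}$. Row $i$ is kept with a probability $p_i$ defined below. We set $D_i=1/p_i$ if it is kept and $D_i=0$ otherwise, and $\D=\diag(D_1,\dots,D_n)$. Write
\[
\G_i=\sum_{j\le i}D_j\a_j\a_j^\top,\qquad\tau_i=\a_i^\top(\lambda\I+\G_{i-1})^{-1}\a_i.
\]
We run two copies of Lemma~\ref{l:probe}. The soft copy receives the update $(\a_i,\sqrt{p_i})$ for each kept row. It supplies $\y_1,\dots,\y_t\sim\Nc(0,(\lambda\I+\G_{i-1})^{-1})$, where $t=2\lceil(k+4)/\beta\rceil+1$. The hard copy supplies one vector $\y_0$. When row $i$ arrives:
\begin{itemize}
\item If $\a_i^\top\y_0\ne0$, call the row \emph{new}, set $p_i=1$, and pass $(\a_i,0)$ to the hard copy.
\item Otherwise, set $p_i=\min\{1,\,N^{4\beta}\tilde\tau_i+1/N\}$, where $\tilde\tau_i=\frac1t\sum_{l=1}^t(\a_i^\top\y_l)^2$.
\end{itemize}
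These tests cost $O(\nnz(\A))$ in total. We accumulate $\A^\top\D\b$ directly, and $\G_n=\A^\top\D\A$ in blocks of $d$ kept rows. By construction $D_i\le N$, and $D_i$ has mean $1$ given the past. So $\E[\D]=\I$.

Almost surely, a row is new exactly when it lies outside the span of the earlier rows. So there are $d$ new rows, and they form a non-singular integer matrix. Its Gram matrix has determinant at least $1$ and norm at most $F$. Therefore $\G_n\succeq\lambda\I$ and $\H\succeq\lambda\I$.

Consider any output $\y_1,\dots,\y_t$ of the soft copy, with covariance $\Sig$, and any row $i$. Given the past, the ratio $\frac1t\sum_l(\a_i^\top\y_l)^2/(\a_i^\top\Sig\a_i)$ has law $\chi_t^2/t$. Let $\Xi\ge1$ be the maximum of these at most $2N^2$ ratios and their reciprocals. Then $\tau_i/\Xi\le\tilde\tau_i\le\Xi\tau_i$ for all $i$. Both $\chi_t^2$ and its reciprocal have finite moments of every order $j<t/2$, so
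\begin{equation}\label{e:xi}
\E[\Xi^j]=O(N^2)\quad\text{for }1\le j<t/2,\qquad\Pr(\Xi>N^\beta)=O(N^{-k-2}).
\end{equation}

\paragraph{Proof of (b).}
A discarded row has $p_i<1$, so $\tilde\tau_i<1$ and $\tau_i\le\Xi$. Hence $\a_i\a_i^\top\preceq\Xi(\lambda\I+\G_{i-1})\preceq2\Xi\G_n$. The kept rows together contribute at most $\G_n$ to $\H$. Thus $\H\preceq3N\Xi\G_n$, that is, $\|(\U^\top\D\U)^{-1}\|\le3N\Xi$. Now (b) follows from \eqref{e:xi}.

\paragraph{Proof of (c) and (a).}
Let $R=3N^{-3\beta}$ and $\Z_i=\sum_{j\le i}(D_j-1)\u_j\u_j^\top$. Let $\Z_i'$ be the same sum restricted to those $j$ with $l_j\le Rp_j$. This condition is determined before row $j$ is sampled, so $\Z_i'$ is a martingale. Its increments have norm at most $R$, and its predictable variation is at most $\sum_jR\,\u_j\u_j^\top=R\I$. By Lemma~\ref{l:freedman} and \eqref{e:xi}, the event
\[
\mathcal G=\big\{\Xi\le N^\beta\big\}\cap\big\{\max_i\|\Z_i'\|\le\rho\big\}
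\]
fails with probability at most $O(N^{-k-2})+2d\exp(-N^\beta/9)=O(N^{-k-2})$.

We claim that on $\mathcal G$, every $i$ satisfies $p_i=1$ or $l_i\le Rp_i$. Suppose that this holds for all $j<i$. Rows with $p_j=1$ contribute nothing to either sum, so $\Z_{i-1}=\Z'_{i-1}$. Thus $\G_{i-1}\preceq2\H$ and $\lambda\I+\G_{i-1}\preceq3\H$. It follows that $l_i\le3\tau_i\le3N^\beta\tilde\tau_i$, which is at most $Rp_i$ if $p_i<1$. This proves the claim. In particular $\Z_n=\Z_n'$ on $\mathcal G$, which gives (c).

By orthogonality of martingale increments,
\[
\E\|\U^\top(\D-\I)\v\|^2=\sum_i\E[1/p_i-1]\,l_iv_i^2\le\big(R+N\Pr(\neg\mathcal G)\big)\|\v\|^2\le\rho^2\|\v\|^2,
\]
which gives (a).

\paragraph{Proof of (d).}
We count the kept rows on $\mathcal G$. Keeping row $i$ multiplies $\det(\lambda\I+\G_{i-1})$ by $1+\tau_i/p_i$. There are three kinds of kept rows.

A new row has $\tau_i\ge h_i^2/\lambda$, where $h_i$ is its distance from the span of the earlier rows. The product of the $h_i^2$ is the squared determinant of a non-singular integer matrix. So the new rows together multiply the determinant by at least $\lambda^{-d}$.

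Any other kept row with $N^{4\beta}\tilde\tau_i\ge1/N$ has $p_i\le2N^{5\beta}\tau_i$, so it multiplies the determinant by at least $1+N^{-5\beta}/2$. The determinant starts at $\lambda^d$ and ends at most at $(2NF)^d$. Hence there are $O(N^{5\beta}d\log N)$ such rows.

The remaining kept rows have $p_i\le2/N$. Their number is stochastically dominated by a $\mathrm{Binomial}(n,2/N)$ variable, so it is at most $N^\beta$ except with probability $O(N^{-k-2})$.

Altogether, $O(N^{5\beta}d\log N)$ rows are kept with probability $1-O(N^{-k-2})$. By Lemma~\ref{l:probe}, the time is then $O(\nnz(\A)+d^{\omega_0}N^{6\beta})$. The time never exceeds $O(\nnz(\A)+Nd^{\omega_0})$, so the same bound holds in expectation.\hfill$\square$

\end{document}
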